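# A HYPERBOLIC PROOF OF THE SYMPLECTIC SZPIRO INEQUALITY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We derive the Szpiro inequalities of Braungardt and Kotschick for semistable symplectic Lefschetz fibrations from plane hyperbolic geometry and Stokes's theorem, without gauge theory or pseudo-holomorphic curves. Over bases of higher genus the constants improve. We also shorten the proof of the accompanying lower bounds for the number of vanishing cycles in a pencil.

## 1. Introduction

Szpiro [20] showed that a semistable elliptic surface over $\mathbb{C}P^1$ has at most six times as many critical points as singular fibers, and Beauville [4] treated algebraic families of higher genus. Symplectic versions were found by Amorós et al. [2] in genus one and by Bogomolov et al. [5] for certain hyperelliptic fibrations. The general case is due to Braungardt and Kotschick [7]: a nontrivial semistable pencil of genus $h$ with $D$ singular fibers has at most $6h(D-1)$ critical points, and a similar bound holds over any base.

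Their proof compares an easy upper bound for $K^2$ with a deep lower bound. The latter comes from Taubes's construction of holomorphic curves out of Seiberg–Witten solutions [21], supplemented by results of Liu [16], Li [14] and Stipsicz [19]. Ruled surfaces need a separate discussion. When $b_2^+>2$ the theory of Donaldson and Smith [9] can be used instead. We know of no earlier proof avoiding both theories, and recent work such as [3] still obtains the lower bound from [14].

Our aim is to prove the lower bound directly. We define a total angle between two geodesic laminations on the fiber, and express the square of the relative canonical class as a sum of variations of this angle. The angle is bounded, so each handle of the base costs a bounded amount. A right-handed Dehn twist can only increase it, so the critical points cost nothing.

Section 2 contains the upper bound, Section 3 defines the angle, and Section 4 proves the lower bound. In Section 5 we deduce Theorem 8 and Corollary 9 of [7], and in Section 6 the Szpiro inequalities for pencils; see Theorem 14. None of this uses gauge theory.

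Theorem 15 of [7] also contains two lower bounds for the number of vanishing cycles. For these, and only for these, we still quote Taubes's theorem for $b_2^+>1$. The short deduction, in Theorem 16, needs neither Liu's results nor any discussion of ruled surfaces.

## 2. Betti numbers of semistable fibrations

Our reference for Lefschetz fibrations is [11]. Throughout, $f\colon X\to B$ is a symplectic Lefschetz fibration of a closed connected $4$-manifold, with base of genus $g$ and connected fiber $F$ of genus $h\geq1$. There are $k=n+s$ critical points, of which $n$ have nonseparating and $s$ have separating vanishing cycles. They lie in $D$ singular fibers having $N$ components altogether.

We always assume that $f$ is semistable, or equivalently relatively minimal. Then no vanishing cycle bounds a disk, since an innermost such cycle would produce a sphere of square $-1$ in a fiber.

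Let $K$ be the canonical class, $\sigma$ the signature, and $\kappa$ the square of the relative canonical class $K-(2g-2)F$. From $K\cdot F=2h-2$, $K^2=2\chi+3\sigma$ and $\chi=4(g-1)(h-1)+k$ we get
$$\kappa=K^2-8(g-1)(h-1)=3\sigma+2k\ . \tag{1}$$
The kernel of $H_1(F;\mathbb R)\to H_1(X;\mathbb R)$ has dimension $r=2g+2h-b_1(X)$. Let $\rho$ be the largest dimension of a subspace of $H_1(F;\mathbb R)$ spanned by the vanishing cycles of a single fiber.

The next lemma collects estimates from [7]. We include their proofs.

**Lemma 1.** *We have $\rho\leq\min(h,r)$, and*
$$s\leq N-D\ ,\qquad k\leq N-D+\rho D\ , \tag{2}$$
$$\kappa+6r+6(N-D)\leq 5k+12gh\ . \tag{3}$$

*Proof.* Consider a fiber with $k_i$ nodes and $N_i$ components. Its vanishing cycles are $k_i$ disjoint curves cutting $F$ into $N_i$ pieces. At most $N_i-1$ of them separate. They span an isotropic subspace of dimension $k_i-N_i+1$, which maps to zero in $H_1(X;\mathbb R)$. This gives the bound on $\rho$, and summing over the singular fibers gives (2).

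The components $C_p$ of a fiber satisfy $C_p\cdot F=0$, so
$$\Big(\sum x_pC_p\Big)^2=-\sum_{p<q}(x_p-x_q)^2\,C_p\cdot C_q\ .$$
Omitting one component from each singular fiber, we obtain a negative definite subspace of dimension $N-D$. It is orthogonal to the nonzero isotropic class $F$, so $b_2^-\geq N-D+1$. Therefore
$$\sigma=\chi-2+2b_1-2b_2^-\leq 4gh+k-2r-2(N-D)\ ,$$
and (3) follows from (1). □

## 3. The angle between two laminations

Let $S$ be a closed oriented hyperbolic surface of genus $h\geq 2$. We use the following standard facts; see [8] and [22, Chapters 8 and 9].

- A geodesic lamination has area zero, and its tangent lines vary continuously. It is *maximal* if its complement consists of $4h-4$ ideal triangles.
- Every simple closed geodesic lies in a maximal lamination. There are also maximal laminations in which every leaf is dense, for example the supports of generic measured laminations.
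- Leaves are determined by their endpoints at infinity, so laminations can be carried from one hyperbolic metric to another. In a smooth family of metrics, the position of a point at infinity is smooth in the parameter, and jointly continuous in the point and the parameter [1].

We draw all figures in the universal cover. Vertices are listed, and angles measured, counterclockwise.

Two maximal laminations $\lambda,\mu$ are *transverse* if they share no leaf. Then they share no endpoint either, because asymptotic leaves in $S$ accumulate on a common leaf.

**Lemma 2.** *If $\lambda$ and $\mu$ are transverse, then for each triangle $\Delta=abc$ of $\lambda$ there is exactly one triangle $\Delta'=a'b'c'$ of $\mu$ such that the vertices occur in the order $a,a',b,b',c,c'$.*

*Proof.* The side $ab$ crosses leaves of $\mu$ at points tending to $a$. These leaves cannot accumulate on a leaf ending at $a$, so eventually they separate $a$ from $b$ and $c$. The leaves with this separation property are nested. As $\mu$ is closed and has no leaf ending at $b$ or $c$, there is a last one, $c'a'$.

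On the side facing $bc$, this leaf is not a limit of leaves, so it borders a triangle $c'a'b'$. The vertex $b'$ lies between $b$ and $c$, since otherwise another side of this triangle would be a later separating leaf. Any other triangle of $\mu$ lies behind one side of $\Delta'$, and so its vertices cannot alternate with those of $\Delta$. □

We call $\Delta$ and $\Delta'$ *partners*. They intersect in a compact hexagon. To the side $ab$ we associate the corner $v=ab\cap a'b'$ of this hexagon and the exterior angle $\omega\in(0,\pi)$ at $v$. We do the same for $bc$ and $ca$.

If triangles of $\lambda$ and $\mu$ meet but are not partners, each has two adjacent vertices and one *lone* vertex in the cyclic order of the six vertices. In this case we label them so that $a$ and $a'$ are the lone vertices.

At a point $y$ of a triangle $abc$, let $u_a$ be the unit vector pointing to $a$, and let $\angle ab$ be the angle from $u_a$ to $u_b$. Put $\zeta_a=\frac13(\angle ab-\angle ca)$, and define $\zeta_b,\zeta_c$ cyclically. Then
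$$\zeta_a-\zeta_b=\angle ab-\tfrac{2\pi}{3}\ ,\qquad \zeta_a+\zeta_b+\zeta_c=0\ . \tag{4}$$
If $y$ lies in triangles of both laminations, let $\theta\in(0,\pi)$ be the angle from the line $\mathbb Ru_a$ to the line $\mathbb Ru_{a'}$, and set
$$\delta(y)=\theta+\zeta_{a'}-\zeta_a\ .$$
For partners, (4) shows that replacing $(a,a')$ by $(b,b')$ or $(c,c')$ does not change $\delta$. Averaging the three expressions, we find on a hexagon
$$\delta=\tfrac13(\angle aa'+\angle bb'+\angle cc')\ . \tag{5}$$

**Definition 3.** The *total angle* from $\lambda$ to $\mu$ is
$$\Phi(\lambda,\mu)=\int_S\delta\,dA+\frac{\pi}{3}\sum\omega\ ,$$
where the sum has three terms for each of the $4h-4$ hexagons in $S$.

**Lemma 4.** *We have $0<\delta<\pi$ and $0\leq\Phi(\lambda,\mu)\leq\frac{20}{3}\pi^2(h-1)$.*

*Proof.* Suppose the triangles containing $y$ are not partners. Write $\angle ab=\pi-p$ and $\angle ca=\pi-q$, with $p,q>0$, and define $p',q'$ likewise. The geodesic through $a'$ and $y$ has its other end between $b'$ and $c'$. Thus neither of its ends is $a$ or lies in the arc from $b$ to $c$, which means that $q<\theta<\pi-p$. By symmetry, $q'<\pi-\theta<\pi-p'$. Hence
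$$\delta=\theta+\tfrac13(p+q')-\tfrac13(q+p')\in(0,\pi)\ .$$

On a hexagon of area $A$ we have $0<\delta<2\pi/3$ by (5), and the six exterior angles add up to $2\pi+A$. So the hexagon contributes at most $\pi A+\frac23\pi^2$ to $\Phi$. Altogether
$$\Phi\leq\pi\cdot4\pi(h-1)+\tfrac23\pi^2(4h-4)=\tfrac{20}{3}\pi^2(h-1)\ . \qquad\square$$

Now let $t$ be the right-handed Dehn twist along a simple closed geodesic $\gamma$. For a component $W$ of the complement of the lifts of $\gamma$, consider the lift $t_W$ of $t$ which is the identity on $W$ away from the boundary collars. A ray starting in $W$ is diverted to the right at every lift of $\gamma$ that it crosses. So $t_W$ fixes the ideal points of $W$ and moves all other points at infinity clockwise; compare [18]. In particular, $t$ preserves every lamination containing $\gamma$.

**Lemma 5.** *Let $\lambda$ be maximal with dense leaves, and put $\lambda_j=t^j\lambda$. Then $\lambda_{j+1}$ is transverse to $\lambda_j$, and $\Phi(\lambda_{j+1},\lambda_j)\to0$ as $j\to\infty$.*

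*Proof.* Choose a maximal lamination $\nu\supset\gamma$. It is transverse to $\lambda$, since a common leaf would force $\lambda=\nu$. Given a triangle $\Delta=abc$ of $\lambda$, choose $W$ to contain its partner $a'b'c'$ in $\nu$.

Every half-leaf of $\lambda$ crosses $\gamma$ infinitely often, so $a,b,c$ are not ideal points of $W$. Under iteration of $t_W$ they therefore move clockwise, inside the three arcs bounded by the fixed points $a',b',c'$, and they converge to three distinct points. Thus the triangles $\Delta_j=t_W^j\Delta$ of $\lambda_j$ converge to an ideal triangle, and the vertices of $\Delta_{j+1}$ and $\Delta_j$ alternate. In particular $\lambda_{j+1}\neq\lambda_j$. Having dense leaves, these laminations are transverse.

The area of the hexagon $\Delta_{j+1}\cap\Delta_j$ tends to $\pi$, its three angles $\omega$ tend to zero, and $\delta$ tends to zero pointwise on it by (5). This applies to all $4h-4$ hexagons, so the area of their complement in $S$ tends to zero. Since $\delta$ is bounded, the claim follows. □

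## 4. The relative canonical class

We first extend laminations to line fields. In an ideal triangle, draw the three perpendiculars from the center $o$ to the sides. These *legs* divide it into three sectors, one at each vertex. Fix a line field on the triangle which is smooth away from $o$, radially constant near $o$, invariant under the rotation of order three, tangent to the sides, and directed at the vertex far out in each cusp. Placing it in all triangles of $\lambda$, and using the tangent lines along the leaves, we obtain a line field $\xi_\lambda$ which is continuous away from the centers.

On the sector at $a$, let $\eta_a$ be the continuous determination of the angle from $u_a$ to the line field which vanishes in the cusp. Define $\eta_b$ and $\eta_c$ similarly. Extend all three to the complement of the legs by requiring
$$\eta_a-\zeta_a=\eta_b-\zeta_b=\eta_c-\zeta_c\ .$$
This common difference is a bounded function, the same on every triangle. Let $m$ be the foot of the leg on $ab$. From (4) we read off:

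(i) Modulo $\pi/3$, the function $\eta_a$ is everywhere the angle from $u_a$ to the line field.

(ii) On the side $ab$, the pair $(\eta_a,\eta_b)$ equals $(0,-\pi/3)$ between $a$ and $m$, and $(\pi/3,0)$ between $m$ and $b$.

It follows that each $\eta$ rises by $\pi/3$ when a leg, directed away from $o$, is crossed from right to left. Consequently the line field turns by $-\pi$ around $o$.

For partners $\Delta,\Delta'$, the *cut* associated with the side $ab$ is the broken geodesic $o\,m\,v\,m'o'$. Here $o'$ is the center of $\Delta'$ and $m'$ is the foot of its leg on $a'b'$. Each pair of partners has three cuts.

**Lemma 6.** *The bounded function $\varphi=\theta+\eta_{a'}-\eta_a$ has the same integral as $\delta$, and is congruent modulo $\pi/3$ to the angle from $\xi_\lambda$ to $\xi_\mu$. It extends continuously to the complement of the cuts, and drops by $\pi/3$ when a cut is crossed from right to left. Where cuts overlap, the jumps add.*

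*Proof.* The integrals of $\eta-\zeta$ for $\lambda$ and for $\mu$ cancel, and the congruence follows from (i). Away from the leaves the only jumps occur at the legs, and they are as stated.

Let $y$ be a point on a leaf $l$ of $\lambda$, other than one of the corners $v$. Approach it by points $y_j$ lying on no leaf. In a hexagon, compute $\varphi$ from the pair $(a,a')$ near the side $ab$, from $(b,b')$ near $a'b'$, and so on cyclically. These rules conflict only at the corners $v$. After passing to a subsequence, there are two cases.

Suppose the $y_j$ lie in distinct triangles of $\lambda$. Then they lie further and further out in cusps, and the two remaining vertices converge to one end of $l$. This end is not an endpoint of $\mu$, so eventually the cusp is the lone vertex. The $\eta$-term of $\lambda$ in $\varphi(y_j)$ is then zero.

Suppose instead that the $y_j$ lie in one triangle, with side $l=ab$. The $\eta$-term of $\lambda$ is $\eta_a$ if $y$ lies between $a$ and $v$, and $\eta_b$ if $y$ lies between $v$ and $b$. By (ii) it tends to zero unless $y$ is on the segment $mv$. There it tends to $\pi/3$ if the triangle is on the left of $mv$, and to $-\pi/3$ if it is on the right.

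So the $\eta$-term of $\lambda$ rises by $\pi/3$ across each path $omv$ and has no other discontinuity. The same argument applies to the $\eta$-term of $\mu$ and the paths $o'm'v$, which the cuts traverse backwards.

Finally, $\theta(y_j)$ has a limit independent of the sequence. If $y\in\mu$, it is the angle from $l$ to the leaf of $\mu$ through $y$. Otherwise it is the angle from $l$ to the line joining $y$ to the vertex that $l$ cuts off from the triangle of $\mu$ containing $y$. Points of $\mu\setminus\lambda$ are treated symmetrically. □

The proof applies unchanged when the metric varies with $j$, so the lemma also holds in families.

Let $Y\to e$ be a smooth family of hyperbolic surfaces over an oriented interval, oriented as $e\times S$. We write $[\ \cdot\ ]_e$ for the final value of a quantity minus its initial value. Choose a unitary connection on the vertical tangent bundle extending the Levi-Civita connections of the fibers. A local unit section $u$ defines a real $1$-form $\alpha_u$ by $\nabla u=i\alpha_uu$, and
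$$\alpha_{e^{i\psi}u}=\alpha_u+d\psi\ .$$
Thus $\alpha_\xi$ makes sense for a smooth line field $\xi$. Moreover, $\Omega=d\alpha_u$ is a globally defined closed form, and it restricts to $dA$ on the fibers.

For a triangle $\Delta$, let $\alpha_\Delta$ be the form $\alpha_u$ along the path of its center, with $u$ tangent to a leg. Define
$$\Theta_e(\lambda)=\int_Y\alpha_{\xi_\lambda}\wedge\Omega+\pi\sum_\Delta\int_e\alpha_\Delta\ , \tag{6}$$
where the sum runs over the $4h-4$ triangles of $\lambda$.

Since $\xi_\lambda$ is only continuous, the first integral needs interpretation. Write $\xi_\lambda=e^{i\psi}\xi$, with $\xi$ smooth away from the centers and $\psi$ continuous and zero near them. The integral then means $\int_Y\alpha_\xi\wedge\Omega+[\int_S\psi\,dA]_e$. By Stokes's theorem this is independent of the choice of $\xi$, and we may calculate as if $\xi_\lambda$ were smooth.

**Proposition 7.** *If $\lambda$ and $\mu$ are transverse, then*
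$$\Theta_e(\mu)-\Theta_e(\lambda)=[\Phi(\lambda,\mu)]_e\ .$$

*Proof.* Each cut sweeps out a strip $C$, which we orient as $e\times\text{cut}$. Apply Stokes's theorem to $\varphi\,\Omega$ on $Y$ slit along these strips. By Lemma 6,
$$\int_Y(\alpha_{\xi_\mu}-\alpha_{\xi_\lambda})\wedge\Omega=\int_Yd\varphi\wedge\Omega=\Big[\int_S\delta\,dA\Big]_e+\frac\pi3\sum_C\int_C\Omega\ .$$
In each fiber, take the unit vector at $o$ pointing to $m$ and parallel transport it along $omv$. It arrives as the outer normal of $ab$. The corresponding vector at $o'$ arrives at $v$ as the outer normal of $a'b'$. The angle from the first normal to the second is $\omega$. Stokes's theorem on the two halves of $C$ therefore gives
$$\int_C\Omega=\int_e\alpha_\Delta-\int_e\alpha_{\Delta'}+[\omega]_e\ .$$
As each pair of partners has three cuts, the integrals over $e$ cancel against those coming from (6). □

**Corollary 8.** *Let $\lambda$ be maximal with dense leaves, and let $\nu$ be a maximal lamination containing $\gamma$. Then the right-handed twist $t$ along $\gamma$ satisfies $\Phi(t\lambda,\nu)\geq\Phi(\lambda,\nu)$.*

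*Proof.* By Proposition 7, the number
$$\Phi(\lambda_{j+1},\lambda_j)+\Phi(\lambda_j,\nu)-\Phi(\lambda_{j+1},\nu)$$
does not depend on the hyperbolic metric. Pulling the metric back by $t$ and using $t\nu=\nu$, we see that it does not depend on $j$ either. Its average over $0\leq j<J$ tends to zero as $J\to\infty$, by Lemmas 4 and 5. So it vanishes, and
$$\Phi(t\lambda,\nu)-\Phi(\lambda,\nu)=\Phi(t\lambda,\lambda)\geq0\ . \qquad\square$$

**Theorem 9.** *Every relatively minimal Lefschetz fibration with fiber genus $h\geq1$ and base genus $g\geq0$ satisfies*
$$\kappa\geq-\tfrac{10}{3}\,g\,(h-1)\ . \tag{7}$$

*Proof.* Perturb $f$ so that its critical values are distinct. This changes neither $\kappa$ nor the vanishing cycles. The vertical tangent bundle extends over the critical points to a line bundle $T$, whose Chern class is minus the relative canonical class.

Choose a wedge of $2g+k$ loops in $B$ which cuts it into a polygon $P_0$ without critical values and disks $P_1,\dots,P_k$ with one critical value each. Let $S$ be the fiber over the wedge point. Assume first that $h\geq2$. Give $S$ a hyperbolic metric, and represent the vanishing cycle of $P_i$ by a geodesic $\gamma_i$. This is possible by relative minimality.

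For $i\geq1$, the preimage $f^{-1}(P_i)$ is the union of two pieces. One is $P_i\times(S\setminus A_i)$, where $A_i$ is a thin collar of $\gamma_i$. On the other we have $f(z,w)=zw$, and the circle acts by $(e^{i\tau}z,e^{-i\tau}w)$.

Over $\partial P_i$ use the metrics obtained by cutting $S$ along $\gamma_i$ and regluing with a shift that grows to one full turn. They are constant on $S\setminus A_i$, and the circle orbits are the curves parallel to $\gamma_i$. The space of hyperbolic metrics is contractible, so this family extends over the other loops and over $P_0$. Extend it further to a Hermitian metric on $T$, and choose a unitary connection which is Levi-Civita on the hyperbolic fibers. Then $4\pi^2\kappa=\int_X\Omega\wedge\Omega$.

Over $P_0$ the fibration is trivial, and we choose there a maximal lamination $\nu_0$ with dense leaves. Over $\partial P_i$, for $i\geq1$, choose a maximal lamination $\nu_i\supset\gamma_i$. It is preserved by the monodromy. We claim that
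$$\int_{f^{-1}(P_i)}\Omega\wedge\Omega=\Theta_{\partial P_i}(\nu_i)\qquad(0\leq i\leq k)\ . \tag{8}$$

For $i=0$, remove thin tubes around the disks $Z_\Delta$ swept out by the centers, and apply Stokes's theorem to $\alpha_\xi\wedge\Omega$. The line field turns by $-\pi$ around a center, so in the limit each tube contributes $\pi\int_{Z_\Delta}\Omega=\pi\int_{\partial P_0}\alpha_\Delta$. This proves (8) for $i=0$.

For $i\geq1$, the field $\xi_{\nu_i}$ is constant on $S\setminus A_i$ and almost tangent to the circle orbits in the collar. Choose its smoothing $\xi$ to be constant on $S\setminus A_i$ and exactly tangent to the orbits in the collar. This description extends $\xi$ over $P_i$, away from the centers and the critical point, and the same calculation applies. The critical point contributes nothing, because on a small $3$-sphere around it $\alpha_\xi$ differs from a smooth primitive of $\Omega$ by an exact form.

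Now add the equations (8). Each loop occurs twice, with opposite orientations.

Along the loop $\partial P_i$, with $i\geq1$, the lamination $\nu_0$ starts as some $\lambda$ and ends as its image under the monodromy. This monodromy is the right-handed twist $t$ along $\gamma_i$. By Proposition 7 and Corollary 8 the loop contributes
$$\Theta_{\partial P_i}(\nu_i)-\Theta_{\partial P_i}(\nu_0)=\Phi(t\lambda,\nu_i)-\Phi(\lambda,\nu_i)\geq0\ .$$

Each of the other $2g$ loops receives two laminations with dense leaves, one from each side. They are equal or transverse. If they are equal the contribution is zero. Otherwise it is at least $-\frac{20}{3}\pi^2(h-1)$, by Proposition 7 and Lemma 4. Dividing the sum by $4\pi^2$ gives (7).

For $h=1$ it is well known that $\kappa=0$. To see this, use flat metrics in the construction above. Outside $P_1,\dots,P_k$, the parallel vector fields on the fibers exhibit $T$ as a pullback from the base. Over $P_i$ the generator of the circle action, continued as a parallel field on $S\setminus A_i$, trivialises $T$ compatibly. So $T$ is pulled back from $B$, and $c_1(T)^2=0$. □

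*Remark* 10. The argument follows the pattern of the Milnor–Wood inequality. Rotation estimates were applied to Szpiro's inequality in [2, 5], and Smith [18] applied the action of Dehn twists on the circle at infinity to sections of Lefschetz fibrations. Hamenstädt [12] studied signatures of surface bundles through zeros of differentials, whose role is played here by the centers.

The expression (6) is a Chern–Simons integral, and in the cusps $\xi_\lambda$ is normal to Thurston's horocyclic foliation. Averages of angles also occur in Py's quasimorphism [17], and Lemma 4 is similar in spirit to the volume estimates of [6].

## 5. Fibrations over bases of positive genus

We can now compare the two bounds for $\kappa$.

**Theorem 11.** *A relatively minimal symplectic Lefschetz fibration with fiber genus $h\geq1$ and base genus $g\geq1$ satisfies*
$$6(N-D)\leq5k+c_h(g-1)\ ,\qquad\text{where}\quad c_h=\tfrac13(46h-10)\leq6(3h-1)\ . \tag{9}$$

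*Proof.* From (3) and (7) we obtain $6(N-D)\leq5k+c_hg$. Apply this to the pullback of $f$ under a connected unramified covering of $B$ of degree $d$. The numbers $k$, $N$, $D$ and $g-1$ are all multiplied by $d$. Divide by $d$ and let $d\to\infty$. □

**Corollary 12.** *Under the same assumptions,*
$$s\leq c_h(g-1)+5n\ ,$$
$$k\leq c_h(g-1)+6hD\ ,$$
$$N\leq c_h(g-1)+(5h+1)D\ .$$

*Proof.* By Lemma 1 we may substitute in (9), respectively, $N-D\geq s$, $N-D\geq k-hD$ and $k\leq N-D+hD$. □

*Remark* 13. With $6(3h-1)$ in place of $c_h$, these are Theorem 8 and Corollary 9 of [7], where the covering argument is also used. The constant $c_h$ is strictly smaller for $h\geq2$.

## 6. Pencils

As in [7], a pencil means a Lefschetz fibration over $S^2$. It is nontrivial if $k>0$.

**Theorem 14.** *A nontrivial relatively minimal symplectic Lefschetz pencil of genus $h\geq1$ satisfies $r\geq1$ and*
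$$k\leq6h(D-1)\ , \tag{10}$$
$$N\leq(5h+1)(D-1)-(h-1)\ . \tag{11}$$

*Proof.* Theorem 9 gives $\kappa\geq0$, so (3) yields
$$5k\geq6r+6(N-D)\geq6\rho+6(N-D)\ . \tag{12}$$
Eliminating $N-D$ by means of (2), we get $k\leq6\rho(D-1)$, which implies (10). Since $k>0$, it also implies $r\geq\rho\geq1$ and $D\geq2$. Eliminating $k$ instead gives $N-D\leq\rho(5D-6)\leq h(5D-6)$, which is (11). □

This completes the proof of the Szpiro inequalities. The two remaining assertions of [7, Theorem 15] amount to replacing $6r$ by $6h$ in (12).

For this we quote the following theorem of Taubes [21]. On a closed symplectic $4$-manifold with $b_2^+>1$, and for any compatible almost complex structure $J$, the class $K$ is a nonnegative integral combination of classes of closed irreducible $J$-holomorphic curves. It has the following consequence, which is a special case of Li's inequality [14].

**Lemma 15.** *A relatively minimal pencil with $h\geq2$ and $b_2^+>1$ has $\kappa\geq6(h-1)$.*

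*Proof.* Make the critical values distinct, and take Gompf's symplectic form, which is Kähler near the critical points. Choose a compatible $J$ which is standard there and makes the fibers holomorphic. Let $C$ be one of the curves occurring in $K$. Positivity of intersections gives $F\cdot C\geq0$.

If $K\cdot C<0$, it also gives $C^2<0$. By the adjunction formula, $C$ is then an embedded sphere with $K\cdot C=C^2=-1$. Such a sphere lies in no fiber, so $F\cdot C\geq1$.

In all cases $(K+F)\cdot C\geq0$. Hence $K^2\geq-K\cdot F=2-2h$, and (1) gives the claim. □

**Theorem 16.** *A nontrivial relatively minimal symplectic Lefschetz pencil of genus $h\geq1$ satisfies*
$$5k\geq6h+6(N-D)\ ,\qquad 5n\geq6h+s\ .$$

*Proof.* The second inequality follows from the first and (2). For the first it suffices, by (3), to show that $\kappa+6r\geq6h$. We know that $r\geq1$, so this follows from Theorem 9 if $h=1$, and from Lemma 15 if $h\geq2$ and $b_2^+>1$.

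Suppose that $h\geq2$ and $b_2^+=1$. As $X$ is almost complex, $b_1$ is even, and so $r\geq2$. From $b_2=k+2-2r$ and $b_2^-\geq1$ we get $\sigma=2r-k\leq0$. Hence $\kappa=\sigma+4r\leq4r$.

The untwisted fiber sum of two copies of $X$ has invariants $2k$, $2\sigma$, $2\kappa$ and the same $r$. It therefore has $b_2^+=1+r>1$, and Lemma 15 gives $\kappa\geq3(h-1)$. Now
$$6r\geq\kappa+2r\geq3h+1\ .$$
Since $6r$ is divisible by three, $6r\geq3h+3$. Adding $\kappa\geq3h-3$ completes the proof. □

*Remark* 17. Theorems 14 and 16 together give all of [7, Theorem 15]. The device of summing a pencil with itself is due to Stipsicz [19].

## 7. Final comments

For a surface bundle with $g\geq1$ and $h\geq2$, Theorem 9 can be applied with either orientation of the base. After passing to coverings, it gives
$$3|\sigma|\leq\tfrac{10}{3}(g-1)(h-1)=\tfrac56\chi\ .$$
This may be compared with the bounds $2|\sigma|\leq\chi$ of Kotschick [13] and $3|\sigma|\leq\chi$ of Hamenstädt [12]. In particular, Kodaira fibrations have Chern slope at most $17/6$. A uniform bound below $3$ was recently obtained by Lin [15].

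The constant in Theorem 9 is familiar from another setting. Each of the $2g$ loops costs at most $\frac53(h-1)$, and semistable families over Teichmüller curves generated by quadratic differentials with simple zeros satisfy $\kappa=\frac53(h-1)(2g-2+D)$; compare [10].

We do not know whether Theorem 16 can also be proved by the method of Section 4 alone. By (12), it can whenever $r\geq h$, that is, whenever $b_1(X)\leq h$.

## References

1. L. Ahlfors and L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960).
2. J. Amorós, F. Bogomolov, L. Katzarkov and T. Pantev, *Symplectic Lefschetz fibrations with arbitrary fundamental groups*, with an appendix by I. Smith, J. Differential Geom. 54 (2000).
3. R. İ. Baykur and S. Hirose, *Lefschetz fibrations with handlebody monodromy*, arXiv:2610.05537.
4. A. Beauville, *The Szpiro inequality for higher genus fibrations*, arXiv:math/0109080.
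5. F. Bogomolov, L. Katzarkov and T. Pantev, *Hyperelliptic Szpiro inequality*, J. Differential Geom. 61 (2002).
6. F. Bonsante, A. Seppi and A. Tamburelli, *On the volume of anti-de Sitter maximal globally hyperbolic three-manifolds*, Geom. Funct. Anal. 27 (2017).
7. V. Braungardt and D. Kotschick, *Clustering of critical points in Lefschetz fibrations and the symplectic Szpiro inequality*, arXiv:math/0204153.
8. A. Casson and S. Bleiler, *Automorphisms of surfaces after Nielsen and Thurston*, Cambridge Univ. Press, 1988.
9. S. Donaldson and I. Smith, *Lefschetz pencils and the canonical class for symplectic four-manifolds*, Topology 42 (2003).
10. A. Eskin, M. Kontsevich and A. Zorich, *Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichmüller geodesic flow*, Publ. Math. IHÉS 120 (2014).
11. R. Gompf and A. Stipsicz, *4-manifolds and Kirby calculus*, Amer. Math. Soc., 1999.
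12. U. Hamenstädt, *Signature of surface bundles and bounded cohomology*, arXiv:2011.05792; see also arXiv:1206.0263.
13. D. Kotschick, *Signatures, monopoles and mapping class groups*, Math. Res. Lett. 5 (1998).
14. T.-J. Li, *Symplectic Parshin–Arakelov inequality*, Internat. Math. Res. Notices (2000).
15. Y. Lin, *Chern slope of Kodaira fibrations*, arXiv:2612.14898.
16. A.-K. Liu, *Some new applications of the general wall crossing formula*, Math. Res. Lett. 3 (1996).
17. P. Py, *Quasi-morphismes et invariant de Calabi*, Ann. Sci. École Norm. Sup. 39 (2006).
18. I. Smith, *Geometric monodromy and the hyperbolic disc*, Q. J. Math. 52 (2001).
19. A. Stipsicz, *On the number of vanishing cycles in Lefschetz fibrations*, Math. Res. Lett. 6 (1999); *Chern numbers of certain Lefschetz fibrations*, Proc. Amer. Math. Soc. 128 (2000).
20. L. Szpiro, *Discriminant et conducteur des courbes elliptiques*, Astérisque 183 (1990).
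21. C. H. Taubes, *SW ⇒ Gr: from the Seiberg–Witten equations to pseudo-holomorphic curves*, J. Amer. Math. Soc. 9 (1996).
22. W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, 1979.
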